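\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\Ss{{\mathcal S}}
\newcommand{\Bl}{{\rm Bl}}
\newcommand{\rad}{{\rm rad}\,}
\newcommand{\wti}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classifying real finite group actions up to blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the classification of smooth actions of a
finite group $G$ on closed manifolds up to equivariant real blowups. The
starting point is a theorem of Feichtner \& Kozlov \cite{FK1}: on the
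maximal De~Concini-Procesi model of the real braid arrangement, the
symmetric group acts with elementary abelian $2$-groups as stabilizers. In
\cite{FK2} they achieve the same for every effective smooth action of a
finite group. These results tell which features of an action can be removed
by blowing up. We ask which features remain, that is, when two actions can
be joined by a sequence of blowups and blowdowns.

For groups of odd order we give the complete answer. {\em Two effective
actions on closed connected manifolds $M$ and $N$ of dimension $n\geq4$ have
equivariantly diffeomorphic iterated blowups if and only if $H_1(M;\F_2)$
and $H_1(N;\F_2)$ become isomorphic after adding permutation modules.} All
values of this invariant occur. In dimension $3$ a slightly finer invariant
is complete, and in dimension $2$ there is a single class
(Theorem~\ref{thm_odd}). For instance, given an odd prime $p$ and $n\geq4$,
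all such actions of $\Z_p$ are rotations of the sphere up to blowups
precisely when $2$ is a primitive root modulo~$p$.

Our second result holds for every finite group. {\em If an equivariant map
$M\to N$ between effective actions on closed connected manifolds is an
isomorphism on mod $2$ homology, then $M$ and $N$ can be joined by blowups
and blowdowns after multiplication by a sphere with trivial action}
(Theorem~\ref{thm_stable}). No assumption on fixed point sets, fundamental
groups or dimensions is needed. In particular, every effective smooth action
on a mod $2$ homology sphere with a fixed point is, in this stable sense,
linear. The model of \cite{FK1} is an ingredient of the proof. We do not
obtain a full classification for groups of even order.

For the trivial group our question is the topological Nash conjecture. It
was settled in dimension $3$ by Akbulut \& King \cite{AK2} and Benedetti \&
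Marin \cite{BeM}, and in all dimensions by Mikhalkin \cite{M1}; see
\cite{M2} for manifolds with boundary. We use Mikhalkin's theorem, and the
plan of cutting a cobordism into surgeries and trading those for blowups is
taken from his work. The realization of surgeries by flops appears in
\cite{BeM} and in Koll\'ar's paper \cite{Ko}, and the embedding of homology
cycles after blowups in \cite{AK1}. What has to be added in the presence of
a group is a treatment of spheres which generate neither a zero nor a free
submodule in homology, and of spheres with nontrivial stabilizers.

Blowups have been used to simplify actions by Batyrev \cite{Ba} and Borisov
\& Gunnells \cite{BG} on complex manifolds, and in various forms by Field
\cite{F}, Wasserman \cite{W} and Albin \& Melrose \cite{AM} on real ones. We
know of no earlier classification theorem in the real smooth setting for a
nontrivial group. In algebraic geometry the Picard module modulo permutation
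modules is a classical invariant, due to Manin and Voskresenski\u\i, see
\cite{V}. There it is one obstruction among many, compare the survey
\cite{KT}.

The paper is arranged as follows. Section~\ref{sect_inv} fixes the
terminology, introduces the invariants, and shows that stabilizers do not
determine an action up to blowups. In Section~\ref{sect_surg} we find
conditions under which an equivariant surgery is a composition of blowups
and blowdowns. Section~\ref{sect_stable} uses them as a mod $2$ replacement
for the Whitney trick and proves the stable theorem. In
Section~\ref{sect_cob} we show that, for groups of odd order, the
obstruction carried by handles of intermediate index can be cancelled by
blowing up the cobordism itself. The classification follows in
Section~\ref{sect_class}.


\section{Real blowups and their invariants} \label{sect_inv}

\subsection{Blowup equivalence}

Manifolds are smooth, homology has coefficients in $\F_2$, modules are
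finitely generated, and $\Lambda=\F_2[G]$. By an {\bf action} we mean a
closed connected manifold of positive dimension on which $G$ acts smoothly
and effectively. For an orthogonal representation $V$ we write $D(V)$,
$S(V)$, $\P(V)$ for the disc, the sphere and the projective space, and
$S^V=S(V\oplus\R)=V\cup\{\infty\}$. An invariant closed hypersurface $D$
defines an equivariant real line bundle $\OO(D)$, with an invariant section
vanishing along $D$. Its square is trivial.

\begin{df}
Two $G$-manifolds are {\bf equivalent}, $M\sim N$, if they are joined by a
finite sequence of equivariant diffeomorphisms, real blowups along closed
invariant submanifolds of positive codimension, and inverses of such
blowups. They are {\bf stably equivalent} if $M\times S^a\sim N\times S^b$
for some $a,b\geq1$, with $G$ acting trivially on the spheres. An
equivalence {\bf avoids} a closed subset if this subset, carried along step
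by step, meets no center and no contracted divisor.
\end{df}

The blowup of $S^V$ at $\infty$ is $\P(V\oplus\R)$. The blowup of
$\P(U\oplus\R)\times\P(V\oplus\R)$ along $\P(U)\times\P(V)$ is the blowup of
$\P(U\oplus V\oplus\R)$ along $\P(U)\sqcup\P(V)$. Hence, for $U,V\neq0$,
\begin{equation}\label{eq_prod}
 S^U\times S^V\,\sim\,S^{U\oplus V},\quad
 \text{avoiding all compact subsets of } U\times V.
\end{equation}
In particular, stable equivalence is transitive.

Let $H\leq G$, and let $O$ be an $H$-invariant open subset of a $G$-manifold
with $gO\cap O=\emptyset$ for $g\notin H$. Then $H$-equivariant blowups and
blowdowns with compact centers in $O$ extend to $G$-equivariant ones, by
repeating them in all translates. We use this without comment.

\begin{thm}[Mikhalkin \cite{M1}] \label{thm_M}
For the trivial group, every closed connected manifold of dimension $d\geq1$
is equivalent to $S^d$.
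\end{thm}

A given equivalence avoids almost every point, and diffeomorphisms act
transitively. So the equivalence in Theorem~\ref{thm_M} can be chosen to
avoid a prescribed point.

We also need two forms of resolution of singularities, see \cite{Hi} and
\cite[\S\S1, 13]{BM}. First, an irreducible algebraic subset $A$ of a
nonsingular real variety acquires a nonsingular strict transform after
blowups with nonsingular centers lying over an algebraic subset of dimension
less than $\dim A$. Second, a nonzero coherent ideal on a compact connected
real analytic manifold becomes a monomial in normally crossing exceptional
divisors after blowups with smooth centers lying over its zero set. The
second procedure is canonical, hence equivariant.

Finally, we recall a fact on handles. For a finite group $\Gamma$, stably
free $\F_2[\Gamma]$-modules are free by the Krull-Schmidt theorem. Since
$\F_2[\Gamma]$ is semilocal, every invertible matrix is a diagonal matrix
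times a product of elementary ones. Thus, if a based free module is a direct
sum of two free submodules, elementary operations turn the basis into a
union of bases of the summands. For the handles of one index in a free
$\Gamma$-cobordism these operations are realized by handle slides, provided
the level is connected and the attaching spheres are nonempty and have
codimension at least~$2$.

\subsection{The Picard class}

Let $a(G)$ be the free abelian group on the isomorphism classes of
indecomposable $\Lambda$-modules. Let $\PP$ be the subgroup generated by all
$\F_2[G/H]$, and $\PP_{\rm cyc}$ the subgroup generated by those with $H$
cyclic. For a center $Z$ of codimension $c$ there is the standard natural
decomposition
\begin{equation}\label{eq_bl}
 H_i(\Bl_ZM)\,=\,H_i(M)\oplus H_{i-1}(Z)\oplus\dots\oplus H_{i-c+1}(Z).
\end{equation}
For $c\geq2$ it adds the permutation module $H_0(Z)$ to $H_1$. Therefore the
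{\bf Picard class}
\[
 p(M)\,:=\,[H_1(M)]\,\in\,a(G)/\PP
\]
is an invariant of equivalence, and by the K\"unneth formula also of stable
equivalence.

Now let $|G|$ be odd and let $M$ be an action of dimension $3$. Stabilizers
are cyclic groups of rotations, so the locus $\Sigma$ of nontrivial
stabilizers is a disjoint union of circles. Set
\[
 q(M)\,:=\,[H_1(M)]+[H_0(\Sigma)]\,\in\,a(G)/\PP_{\rm cyc}.
\]

\begin{lm}\label{lm_q}
The class $q(M)$ is an invariant of equivalence.
\end{lm}

\begin{proof}
Points, and circles disjoint from $\Sigma$, have cyclic stabilizers, and
blowing up their orbits does not change $H_0(\Sigma)$. If a circle in the
center meets $\Sigma$ at $x$, then the stabilizer of $x$, having odd order,
fixes the circle pointwise. So the circle is a component of $\Sigma$. The
action on the exceptional divisor is free, and by \eqref{eq_bl} a summand
moves from $H_0(\Sigma)$ to $H_1$.
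\end{proof}

\subsection{Stabilizers do not determine the equivalence class}

By a {\bf $k$-link} in an $n$-dimensional $G$-manifold $M$ we mean an
equivariant embedding of finitely many disjoint copies of
$G\times S^k\times D^{n-k}$. We write $M_L$ for the result of surgery on a
link $L$. The {\bf span} of $L$ is the submodule of $H_k(M)$ generated by
its spheres. For a closed connected $n$-manifold $Q$, we let $M\#Q$ be the
connected sum of $M$ with one copy of $Q$ at each point of a free orbit. By
Theorem~\ref{thm_M},
\begin{equation}\label{eq_sum}
 M\#Q\,\sim\,M ,
\end{equation}
and for $n\geq3$ this operation adds a free module to $H_1$.

\begin{prop}\label{prop_real}
Let $M$ be an action of dimension $n\geq4$, let $O\subseteq M$ be a nonempty
connected invariant open set on which $G$ acts freely, and let $A$ be any
module. Surgeries inside $O$ produce an action $M'$ with
$H_1(M')\cong H_1(M)\oplus A$.
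\end{prop}

\begin{proof}
Write $A=\Lambda^r/C$. Take $r$ connected sums with $S^1\times S^{n-1}$,
adding $\Lambda^r$ to $H_1$. Band sums of parallel copies of the new circles
represent generators of $C$. They preserve orientation, so they give a
$1$-link with span $C$. Since $n\geq4$, surgery on it divides $H_1$ by $C$.
\end{proof}

Consider the permutation action of $\Ss_n$ on $\R^n\cup\{\infty\}$,
$n\geq4$, blown up as in \cite{FK2} so that the stabilizers are elementary
abelian. Blowing up a generic orbit on each wall between two components of
the free locus makes that locus connected. The Sylow $2$-subgroup of $\Ss_n$
is not cyclic, so there are infinitely many indecomposable modules, whereas
$\PP$ has finite rank. Proposition~\ref{prop_real} thus yields infinitely
many stably inequivalent actions which coincide near their loci of
nontrivial stabilizers.


\section{Surgery via blowups} \label{sect_surg}

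\subsection{Modifying a submanifold and its normal bundle}

In this subsection and the next, $H$ is a finite group and $M$ is an
$H$-manifold, possibly noncompact. The group need not act effectively.

\begin{lm}\label{lm_flip}
Let $B\subset M$ be a compact invariant submanifold without boundary, with
normal bundle $\nu\neq0$.
\begin{enumerate}
\item Blowing up $M$ along a center $Z\subset B$ replaces $B$ by $\Bl_ZB$,
with normal bundle $\nu\otimes\OO(E)$, where $E$ is the preimage of $Z$ in
$\Bl_ZB$.
\item If $\nu=\nu_1\oplus\nu_2$ and $D\subset B$ is an invariant closed
hypersurface, then blowups with centers over $D$ preserve $B$ and change
$\nu$ to $(\nu_1\otimes\OO(D))\oplus\nu_2$.
\item If $\nu=B\times U$ for a representation $U$, then every equivalence
$B\sim B'$ extends to an equivalence $M\sim M'$, where $B'\subset M'$ has
normal bundle $B'\times U$. If the former avoids $F\subseteq B$, then the
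latter avoids every closed set which meets $B$ only in $F$.
\end{enumerate}
\end{lm}

\begin{proof}
Identify a neighborhood of $B$ with $\nu$. In (1), the new normal
coordinates are the old ones divided by a local equation of $E$.

(2) We may assume $\nu_2\neq0$, by (1). Blow up $D$. The exceptional divisor
is $\P(\mu\oplus\nu_1\oplus\nu_2)$, where $\mu$ is the normal line bundle of
$D$ in $B$. Then blow up $\P(\mu\oplus\nu_1)$. If $s$ is a local equation of
$D$, the normal coordinates $(v_1,v_2)$ become $(v_1/s,v_2/s^2)$. The claim
follows, as $\OO(D)^{\otimes2}$ is trivial.

(3) It suffices to treat a single step. If $B'=\Bl_ZB$, blow up $Z$ and then
$E\subset B'$, and apply (1) twice.

Now let $B=\Bl_ZB'$. Let $\mu$ be the normal bundle of $Z$ in $B'$, and let
$\tau$ and $\tau'$ be the tautological line bundles on $E=\P(\mu)$ and on
$\P(\R\oplus U)$. Blow up $E$ in $M$. Then $B$ has the neighborhood
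$U\otimes\OO(E)$, and $E\subset B$ has the neighborhood
$\tau\otimes(\R\oplus U)$. The two total spaces
\[
 \tau\otimes(\R\oplus U)\to\P(\mu)\qquad\text{and}\qquad
 \mu\otimes\tau'\to Z\times\P(\R\oplus U)
\]
agree off their zero sections, where both consist of the tensors of rank one
in $\mu\otimes(\R\oplus U)$. They have the same blowup along the zero
section, namely $\tau\otimes\tau'$. Replace the first by the second. Over
the chart $[1:u]$ the second is $\mu\times U$, by means of
$(v,u)\mapsto v\otimes(1,u)$. For $v\neq0$ this is the trivialization of
$U\otimes\OO(E)$ over $B\setminus E$ given by the canonical section of
$\OO(E)$. Hence the new manifold contains $B'$ with normal bundle
$B'\times U$. Nothing has been changed outside of~$E$.
\end{proof}

\subsection{Spheres with a linearizable dual}

A {\bf framed sphere} is a submanifold $S=S^U\times0$ with an invariant
tubular neighborhood $S^U\times V$, where $U,V\neq0$. Surgery replaces
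$S^U\times D(V)$ by $D(U\oplus\R)\times S(V)$ and yields $M_S$. Observe that
an equivalence $M\sim M'$ which avoids $S$ induces an equivalence
$M_S\sim M'_S$.

\begin{df}\label{df_dual}
A {\bf linearizable dual} of $S$ is a compact invariant submanifold $B$
without boundary, meeting $S$ transversally in a single point $x$, such that
\begin{enumerate}
\item[i)] $B\sim S^V$ by an equivalence avoiding $x$;
\item[ii)] the normal bundle of $B$ is a sum of bundles $U_i\otimes\ell_i$,
where $U_i$ is a representation and $\ell_i$ is a product of bundles
$\OO(D)$ with $x\notin D$.
\end{enumerate}
\end{df}

\begin{prop}\label{prop_dual}
If $S$ has a linearizable dual $B$, then $M\sim M_S$. The equivalence can be
performed inside any invariant neighborhood of $S\cup B$.
\end{prop}

\begin{proof}
Parts (2) and (3) of Lemma~\ref{lm_flip} provide an equivalence avoiding $S$
after which $B=S^V$, with normal bundle $S^V\times U$, and $B$ still meets
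$S$ only in $x$. By the observation above, we may assume this from the
start.

Straighten $B$ near $x$ to be a fiber of the framing. By uniqueness of
tubular neighborhoods, a neighborhood of $S\cup B$ is then identified with a
neighborhood of $(S^U\times\infty)\cup(\infty\times S^V)$ in
$S^U\times S^V$, compatibly with the framing of $S$. So $M$ contains the
complement $R$ in $S^U\times S^V$ of the interior of a large disc
$\Delta\subset U\times V$.

Surgery on $S^U\times\infty$ turns $S^U\times S^V$ into $S^{U\oplus V}$.
Thus $R_S$ is the complement of an embedded copy of ${\rm int}\,\Delta$ in
$S^{U\oplus V}$. By \eqref{eq_prod}, $R$ is equivalent, avoiding its
boundary, to another such complement. Any two equivariant embeddings of
$\Delta$ in $S^{U\oplus V}$ differ by an equivariant diffeomorphism of the
sphere. Hence $R\sim R_S$ relative to the boundary.
\end{proof}

\subsection{Independent links}

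For free actions the existence of a dual is a matter of homology.

\begin{prop}\label{prop_free}
Let $G$ act freely on a closed $n$-manifold $M$, and let $L$ be a $k$-link,
$1\leq k\leq n-1$, whose spheres, all translates included, are linearly
independent in $H_k(M)$. Then $M\sim M_L$ through free $G$-manifolds.
\end{prop}

\begin{proof}
By Poincar\'e duality, for each sphere of $L$ there is a class in $H_d(M)$,
$d=n-k$, having intersection number $1$ with it and $0$ with all other
spheres. A class having intersection number $0$ with the spheres of one
orbit comes from the complement of that orbit. So the remaining spheres stay
independent after surgery on one orbit, and we may assume that $L$ is the
orbit of a single sphere $S$.

\smallskip\noindent{\bf Step 1:} {\em A singular dual.}
The class dual to $S$ shows that the meridian $S^{d-1}$ of $S$ is
null-homologous in the exterior of $L$. All Stiefel-Whitney numbers of this
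singular sphere vanish, so it bounds a singular manifold there
\cite[\S17]{CF}. Add the meridian disc and keep the component which contains
it. We obtain a map from a closed connected $d$-manifold $F$ to $M$. Let
$f:F\to X=M/G$ be its projection, and let $\bar S$ be the image of $S$
in~$X$. Exactly one point of $F$ is mapped to $\bar S$, and $f$ is
transversal to $\bar S$ there. These properties persist under small
perturbations of $f$ and $\bar S$.

\smallskip\noindent{\bf Step 2:} {\em An embedded dual.}
By the Nash-Tognoli theorem and Nash approximation \cite{BCR}, we may take
$F$ and $X$ to be nonsingular real algebraic sets and $f$ to be a Nash map.
The Zariski closure $A$ of $f(F)$ is irreducible of dimension $d$. Take an
embedded resolution $\wti X\to X$ of $A$, with centers over a set $A'$ of
dimension less than $d$. Since $k+\dim A'<n$, a small isotopy moves $\bar S$
off $A'$. So these blowups avoid $\bar S$.

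Principalizing, one after another, the pullbacks of the ideals of the
centers, we lift $f$ to a map $\tilde f:\wti F\to\wti X$. Here $\wti F$ is
connected and agrees with $F$ outside $f^{-1}(A')$. The image lies in a
connected component $\bar B$ of the strict transform of $A$, which is a
closed $d$-manifold. The point of $\bar S\cap f(F)$ is a regular value of
$\tilde f:\wti F\to\bar B$ with exactly one preimage. Hence $\tilde f$ has
degree one mod $2$ and maps onto $\bar B$. In particular, $\bar B$ meets
$\bar S$ only at this point.

The map $\tilde f$ lifts to the $G$-cover $\wti M$ of $\wti X$. By the same
argument the lift maps onto a component $B$ of the preimage of $\bar B$.
Counting preimages of the same point once more, we see that $B\to\bar B$ has
one sheet. Thus $B$ is disjoint from its translates and meets $L$ in a
single point $x\in S$.

\smallskip\noindent{\bf Step 3:} {\em Linearizing the dual.}
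We work near $S\cup B$, with the trivial group. Blowing up the zero set of a
generic section of a vector bundle splits off a line bundle. Using sections
which do not vanish at $x$, and Lemma~\ref{lm_flip}(1), we make the normal
bundle of $B$ a sum of line bundles. Each of them is of the form $\OO(D)$
with $x\notin D$. This is condition ii) of Definition~\ref{df_dual}, and
condition i) holds by Theorem~\ref{thm_M}. Proposition~\ref{prop_dual} now
applies.
\end{proof}


\section{Stable equivalence and mod $2$ homology} \label{sect_stable}

In this section $G$ is an arbitrary finite group.

\subsection{Cancelling handles}

A {\bf special handle} of type $H$ and index $i$ is a handle
$G\times_H(D^i\times D(V))$, attached along
$G\times_H(S^{i-1}\times D(V))$, where $H$ acts trivially on $D^i$. By a
theorem of Mayer \cite{Ma}, see also \cite[\S3]{Ha}, every $G$-cobordism is
composed of special handles. An attaching sphere of type $H$ can only meet
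handles whose type contains a conjugate of $H$. So the handles can be
arranged in {\bf blocks}, one for each conjugacy class of subgroups, with
larger subgroups coming first. For a block of type $H$, let $C_H$ be its
submanifold of points with stabilizer exactly $H$. The group $N_G(H)/H$ acts
freely on $C_H$, which is built on its lower boundary $\partial_-C_H$ from
the handles $D^i\times D(V^H)$.

\begin{lm}\label{lm_block}
Suppose that all handles in a block of type $H$ satisfy $\dim V^H\geq2$, and
that $H_*(C_H,\partial_-C_H)=0$. Then the two ends of the block are
equivalent.
\end{lm}

\begin{proof}
{\bf Step 1:} {\em Pairing the handles.}
Handles in different orbits of components of $C_H$ can be attached
independently. So we may assume that all handles lie in the orbit of one
component $C$, with stabilizer $\Gamma\leq N_G(H)/H$. Compactly supported
isotopies in a level of $C/\Gamma$ extend to $G$-isotopies of the
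corresponding level of the block. Hence we can reorder and slide handles as
in $C/\Gamma$.

By hypothesis $\partial_-C$ is nonempty and connected. Cancel the
$0$-handles against $1$-handles, and order the remaining handles by index.
The attaching spheres have codimension at least $2$ in the levels of $C$, so
these levels are connected. The handle complex is a bounded acyclic complex
of free $\F_2[\Gamma]$-modules. It splits, and its modules of cycles and
their complements are stably free, hence free. After slides, the handles of
each index consist of {\em lower} handles, which form a basis of the cycles,
and {\em upper} handles, which form a basis of a complement.

Fix $k\geq1$, and let $X$ be the level of the block between the indices $k$
and $k+1$. Let $\alpha_j\subset X$ be the attaching spheres of the upper
$(k+1)$-handles, and $\beta_j\subset X$ the belt spheres of the lower
$k$-handles, one from each orbit, all meeting $C$. They have $H$-invariant
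neighborhoods $S^k\times V$ and $S^V\times\R^k$, respectively, where
$\dim V^H\geq2$. We may assume that they and their translates meet
transversally. The intersection points of their $\Gamma$-translates are
fixed by $H$, and the intersection matrix is invertible over
$\F_2[\Gamma]$. It suffices to prove
\[
 X_\beta\,\sim\,X\,\sim\,X_\alpha ,
\]
where the surgeries are performed on all translates. Indeed, $X_\alpha$ for
$k$ is $X_\beta$ for $k+1$, and this chain starts and finishes at the ends
of the block.

\smallskip\noindent{\bf Step 2:} {\em Duals for the $\beta_j$.}
For each $j$ choose a union of $\Gamma$-translates of the $\alpha_i$ which
has intersection number $1$ with $\beta_j$, and $0$ with all other
translates of the spheres $\beta_1,\beta_2,\dots$ Displace these copies in
the direction of $V^H$ by distinct small amounts, so that their images in
$X/G$ are disjoint. We may assume that near the belt spheres they are fibers
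$\{{\rm pt}\}\times\R^k$.

On each translate of each $\beta_i$, pair off the intersection points with
the $j$-th union, leaving a single point $x_j\in\beta_j$. Join the pairs by
arcs in the $H$-fixed spheres. These spheres have dimension at least $2$, so
the arcs can be chosen disjoint in $X/G$, missing all $x_j$. Remove each
pair by the tube $\text{arc}\times S^{k-1}_\varepsilon$. Let $B_j$ be the
resulting component which contains $x_j$. The group $H$ acts trivially on
it, so condition i) of Definition~\ref{df_dual} holds by
Theorem~\ref{thm_M}.

The normal bundle of $B_j$ is a product on each sphere. It is also a product
on each tube, framed by the radial vector and a normal frame of the arc. Up
to homotopy, the transition maps at the ends of the tubes are constant
$H$-automorphisms of the fiber. Fix a decomposition $\bigoplus U_i$ of the
fiber into irreducibles. Every $H$-automorphism is isotopic to one acting by
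signs on the $U_i$. Hence the normal bundle is
$\bigoplus U_i\otimes\OO(D_i)$, where $D_i$ is a union of cross-sections of
tubes. This is condition~ii).

The sets $\beta_j\cup B_j$ and their translates by $G/H$ are mutually
disjoint. Proposition~\ref{prop_dual} gives $X\sim X_\beta$.

\smallskip\noindent{\bf Step 3:} {\em Duals for the $\alpha_j$.}
Repeat the construction with the roles exchanged. We use parallel copies of
translates of the $\beta_i$, and tubes $\text{arc}\times S_\varepsilon(V)$
along arcs in the attaching spheres which miss the points $x_j$. For
$k\geq2$ the arcs can be chosen disjoint. For $k=1$ we give the tubes
distinct radii. Then the $B_j$ and their translates form an immersed
hypersurface with only transversal double points, where a tube crosses a
fiber $\{{\rm pt}\}\times V$. Blow up the double locus, which is disjoint
from the attaching spheres. This separates the branches, leaves the
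$H$-manifolds $B_j$ unchanged, and twists their normal bundles by
hypersurfaces missing $x_j$. In both cases condition~ii) holds as before.

It remains to check condition i). The manifold $B_j$ consists of copies of
$S^V$, punctured at fixed points and joined by tubes $[0,1]\times S(V)$
according to a connected graph. The fixed set of each piece is connected and
has dimension at least $2$. If a tube lies on a cycle of the graph, then its
cross-section $S(V)$ is met transversally in one point by an embedded circle
in $B_j^H\setminus\{x_j\}$. The cross-section is a framed sphere in $B_j$,
and the circle is a linearizable dual, by the remark on automorphisms in
Step 2. By Proposition~\ref{prop_dual}, applied inside $B_j$, removing the
tube is an equivalence avoiding $x_j$. We continue until the graph is a
tree. Then $B_j$ is a connected sum of copies of $S^V$ at fixed points, that
is, $S^V$. Proposition~\ref{prop_dual} gives $X\sim X_\alpha$.
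\end{proof}

\begin{thm}\label{thm_hcob}
Let $W$ be a $G$-cobordism between closed $G$-manifolds $M$ and $N$, with
$H_*(W^H,M^H)=0$ for all $H\leq G$. Then $M\times S^2\sim N\times S^2$.
\end{thm}

\begin{proof}
Decompose $W$ into blocks. They filter the pair $(W^H,M^H)$. The successive
relative homology groups are direct sums of the groups
$H_*(C_K,\partial_-C_K)$, where each $K\supseteq H$ occurs once. By
descending induction on $H$, all of them vanish.

Multiplying by $D^2$, we obtain $W\times D^2$ from $M\times D^3$ by
attaching blocks which satisfy the hypotheses of Lemma~\ref{lm_block}. Hence
$M\times S^2\sim\partial(W\times D^2)$. By Poincar\'e duality,
$H_*(W^H,N^H)=0$ as well, so the same holds for $N$.
\end{proof}

\subsection{Sphere bundles}

The following is a smooth version of the no-name lemma of invariant theory.

\begin{lm}\label{lm_noname}
If $\xi$ is a $G$-vector bundle of rank $r\geq1$ over an action $M$, then
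$S(\xi\oplus\R)\sim M\times S^r$.
\end{lm}

\begin{proof}
After blowing up the sections at infinity, we have to compare
$\P(\xi\oplus\R)$ with $\P(\eta\oplus\R)$, where $\eta=M\times\R^r$. We may
assume that $M$, the action and $\xi$ are real analytic: see \cite{I} for
the action, and approximate an equivariant classifying map for $\xi$. Since
$M$ has a free orbit, approximation and averaging give an analytic
equivariant bundle map $\varphi:\eta\to\xi$ which is generically invertible.

Principalize equivariantly the product of the ideals of minors of $\varphi$
of all sizes. This replaces both projective bundles by iterated blowups.
Each ideal of minors is now locally generated by a monomial in the
exceptional divisors. Row and column operations show that locally
$\varphi={\rm diag}(m_1,\dots,m_r)$ in suitable bases, with monomials
$m_1\,|\,m_2\,|\dots|\,m_r$.

Let $D$ be the orbit of a component of an exceptional divisor on which
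$\det\varphi$ vanishes. It is a smooth hypersurface. Its local equation $s$
divides $m_j$ exactly for $j>h$, for some $h<r$. Replace the local basis
$e_1,\dots,e_r$ of $\eta$ by $e_1,\dots,e_h,e_{h+1}/s,\dots,e_r/s$. This
defines a global $G$-bundle $\eta'$, because $e_{h+1},\dots,e_r$ span the
kernel of $\varphi$ at generic points of $D$. In fiber coordinates, the map
from $\P(\eta\oplus\R)$ to $\P(\eta'\oplus\R)$ is $[a:b]\mapsto[a:sb]$. The
closure of its graph is the blowup of the source along $\{s=0,\,a=0\}$, and
the blowup of the target along $\{s=0,\,b=0\}$. The induced map
$\eta'\to\xi$ has the same diagonal form, and its determinant vanishes to
lower order along $D$. After finitely many steps it is an isomorphism.
\end{proof}

In particular, if $U$ and $V$ are nonzero faithful representations, then
$S^U$ and $S^V$ are both stably equivalent to $S^U\times S^V$. We call the
actions in this stable equivalence class {\bf stably linearizable}.

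\subsection{Homology equivalences}

\begin{thm}\label{thm_stable}
Let $G$ be a finite group, and let $f:M\to N$ be an equivariant map between
actions which induces an isomorphism on mod $2$ homology. Then $M$ and $N$
are stably equivalent.
\end{thm}

\begin{proof}
Embed $G$ in $\Ss_m\subset\Ss_{m+1}$, $m\geq2$. Let $Y$ be the maximal
projective De~Concini-Procesi model \cite{DP} of the real braid arrangement
for $\Ss_{m+1}$. It is the divisor over the origin in the affine model
$Y_{\Pi_{m+1}}$. So its stabilizers are elementary abelian $2$-groups, by
\cite[Thm.~7.1]{FK1}. It is also an iterated equivariant blowup of
$\P(V_0\oplus\R)$, where $V_0$ is the standard representation of $\Ss_m$. By
Lemma~\ref{lm_noname}, multiplication by $Y$ does not change the stable
class of an action. Replacing $f$ by $f\times{\rm id}_Y$, we may assume that
all stabilizers in $N$ are $2$-groups. We may also take $f$ to be smooth.

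Choose an equivariant embedding $j$ of $M$ into the interior of a disc
$D(V)$. Then $(f,j,0)$ embeds $M$ in $N\times D(V\oplus\R)$, with a normal
bundle of the form $\xi\oplus\R$. The complement $W$ of an open tubular
neighborhood is a cobordism from $S(\xi\oplus\R)$ to $N\times S^V$. By
excision and the assumption on $f$, we have $H_*(W,S(\xi\oplus\R))=0$. By
Smith theory the same holds for the fixed sets of every $2$-subgroup. All
other subgroups have empty fixed sets. Theorem~\ref{thm_hcob} gives
\[
 S(\xi\oplus\R)\times S^2\,\sim\,N\times S^V\times S^2,
\]
and Lemma~\ref{lm_noname} together with \eqref{eq_prod} finishes the proof.
\end{proof}

\begin{crl}
Every action on a mod $2$ homology sphere with a fixed point is stably
linearizable. For $G=\Ss_n$, every such action is stably equivalent to the
permutation action on $\R^n\cup\{\infty\}$.
\end{crl}

\begin{proof}
Collapse the complement of a linear neighborhood of the fixed point $x$.
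This gives an equivariant map $M\to S^{T_xM}$ of degree one mod~$2$.
\end{proof}


\section{Cobordisms for groups of odd order} \label{sect_cob}

From now on $|G|$ is odd. Then $\Lambda$ is semisimple, so every module is a
summand of a free one. In this section and in Proposition~\ref{prop_main},
$G$ acts freely on all manifolds, including the intermediate stages of all
equivalences.

\subsection{Thickened graphs}\label{ssect_graph}

Let $M$ be connected, of dimension $n\geq3$, and let $H\leq G$. Every
element of $H$ is a square. So generators of $H$ are monodromies of
orientation preserving loops in $M/G$. Embed these loops as a wedge of
circles. A regular neighborhood is an orientable handlebody, hence the
product of an $(n-1)$-dimensional handlebody with an interval. Its preimage
in $M$ has the form $G\times_H(D_H\times[-1,1])$, where $D_H$ is a connected
thickened graph. For $n\geq4$ the boundary $Z_H=\partial D_H$ is connected,
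and we obtain an embedding
\begin{equation}\label{eq_Z}
 G\times_H(Z_H\times\R^2)\,\subset\,M .
\end{equation}
All of this can be placed off a given compact invariant set which is a
finite union of submanifolds of codimension at least $2$.

\subsection{The form of an elementary cobordism}

Let $1\leq k\leq(n-1)/2$. Let $W$ be the trace of the surgery on a $k$-link
in a closed connected $n$-manifold $M$, with upper end $N$. We call $W$
{\bf elementary of index $k+1$}, and set
\[
 K(W)=\ker\big(H_{k+1}(W,M)\to H_k(M)\big)
     ={\rm coker}\big(H_{k+1}(M)\to H_{k+1}(W)\big).
\]
The direct sum of $K(W)$ and the span of the link is free. If $n=2k+1$, the
intersection form of $W$ induces an invariant symmetric $\F_2$-bilinear form
$\lambda$ on $K(W)$, possibly degenerate. If $n>2k+1$, we put $\lambda=0$. A
{\bf Lagrangian} is a submodule $J$ with $J=J^\perp$. For $\lambda=0$ the
only Lagrangian is $K(W)$ itself.

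\begin{lm}\label{lm_lagr}
If $K(W)$ has a Lagrangian $J$ which is a free module, then $M\sim N$.
\end{lm}

\begin{proof}
Slide the handles so that some of them form a basis of $J$, and attach these
first. This splits $W$ into $W_1$ and $W_2$ along a level $X$, with
$H_{k+1}(W_1,M)=J$. By Proposition~\ref{prop_free}, it suffices to show that
the belt spheres of $W_1$ are independent in the homology of $X$, and that
the attaching spheres of $W_2$ are so too.

The map $H_{k+1}(X)\to H_{k+1}(W_1,M)$ records intersection numbers with the
belt spheres, so we need it to be onto. Any $v\in J$ lifts to
$H_{k+1}(W_1)$, and the lift comes from $X$ if its image in $H_{k+1}(W_1,X)$
is zero. For $n>2k+1$ that group vanishes. For $n=2k+1$ it is $J^*$, and the
image is $\lambda(v,\cdot)|_J=0$.

Next, let $v\in H_{k+1}(W_2,X)=H_{k+1}(W,M)/J$ have zero boundary in
$H_k(X)$. Then $v$ is represented by a cycle in the interior of $W_2$. Its
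class in $K(W)$ is orthogonal to $J$, which is represented by cycles in
$W_1$. So this class lies in $J$, and $v=0$.
\end{proof}

\subsection{Blowing up the cobordism}

We can change $K(W)$ without changing the equivalence classes of the ends.

\begin{lm}\label{lm_add}
Let $2\leq k\leq(n-1)/2$. Let $K'$ be a module with an invariant alternating
form $\lambda'$, which is zero unless $n=2k+1$. Then there is an elementary
cobordism $\wti W$ of index $k+1$, from a blowup of $M$ to a blowup of $N$,
such that $K(\wti W)$ is the orthogonal sum of $K(W)$ and $K'$.
\end{lm}

\begin{proof}
Write $K'$ as the kernel of a projection $\rho:\Lambda^r\to\Lambda^r$, and
extend $\lambda'$ by zero on the image of $\rho$. Let
$\langle\cdot,\cdot\rangle$ be the form with orthonormal basis $\{ge_j\}$.
No element of $G$ exchanges two basis vectors, so the pairs of distinct
basis vectors can be ordered invariantly. Hence
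\[
 \lambda'(v,w)=\langle\theta v,w\rangle+\langle v,\theta w\rangle
\]
for some $\Lambda$-linear map $\theta$. We take $\theta=0$ if $n>2k+1$.

\smallskip\noindent{\bf Step 1:} {\em The center.}
Choose $Z_G\times\R^2\subset M$ as in \eqref{eq_Z}, disjoint from the link.
Let $F$ be obtained from $Z_G\times[0,1]$ by $r$ equivariant connected sums
with $S^k\times S^{n-1-k}$. It embeds equivariantly in $Z_G\times\R^2$ as a
hypersurface. Relative to $Z_G\times0$, it has $r$ orbits of $k$-handles
$a_j$ and $r$ orbits of $(n-1-k)$-handles $b_j$, all trivially attached.
Introduce $r$ orbits of cancelling pairs, each consisting of a
$(k-1)$-handle and a $k$-handle $c_j$. Let $Z$ be the level above the
$(k-1)$-handles. It is connected, and the attaching spheres of the $c_j$ and
their translates are independent in $H_{k-1}(Z)$.

For $v\in\Lambda^r$ write $a(v)$, $b(v)$, $c(v)$ for the corresponding
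combinations of handles. Slide $a_j$ until its class is
$a(e_j)+b(\theta e_j)+c(\rho e_j)$. This is possible, since the attaching
spheres have codimension $n-1-k\geq2$. Let $Y\subset F$ be the cobordism
which starts at $Z$ and consists of these $r$ orbits of handles only. Then
\[
 \ker\big(H_k(Y,Z)\to H_{k-1}(Z)\big)\,=\,\ker\rho\,=\,K' .
\]
If $n=2k+1$, a cycle corresponding to $v\in K'$ has the class
$a(v)+b(\theta v)$ in $H_k(F,Z_G\times0)$. So the intersection form of $Y$
induces $\lambda'$ on $K'$.

\smallskip\noindent{\bf Step 2:} {\em The blowup.}
Choose an invariant Morse function $t:W\to[0,1]$, with critical points of
index $k+1$ only, which is the projection on a product region
$Z_G\times\R^2\times[0,1]$. Choose an invariant Morse function
$h:Y\to[0,1]$ on the cobordism $Y$, with critical points of index $k$ only.
Embed $Y$ in the product region as the graph of $h$. It has codimension $2$.
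Put $\wti W=\Bl_YW$. Its ends are blowups of $M$ and of~$N$.

Near a regular point of $h$ there is a vector field tangent to $Y$ on which
$dt=1$. It lifts to $\wti W$, so $t$ has no critical points there. Near a
critical point of $h$ we have coordinates $(z,u,t)$ with
$Y=\{u=0,\ t=h(z)\}$. In the chart $u=(t-h(z))w$ of the blowup, $t$ is a
coordinate. In the other chart $t=h(z)+uw$, which has exactly one critical
point, nondegenerate of index $k+1$. Thus $\wti W$ is elementary of index
$k+1$.

By \eqref{eq_bl}, $H_{k+1}(\wti W)=H_{k+1}(W)\oplus H_k(Y)$, compatibly with
the decomposition for the lower end. Hence $K(\wti W)=K(W)\oplus K'$. Both
summands of $H_{k+1}(\wti W)$ consist of preimages of cycles. For $n=2k+1$,
the first carries the form of $W$. It is orthogonal to the second, because
the second projects to zero in $W$. The second carries the form of $Y$,
because the normal bundle of the exceptional divisor has degree one on each
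fiber $\R\P^1$.
\end{proof}

\begin{prop}\label{prop_middle}
If $L$ is a $k$-link in a closed connected free $G$-manifold $M$ of
dimension $n$, and $2\leq k\leq n-3$, then $M\sim M_L$.
\end{prop}

\begin{proof}
Turning the trace $W$ upside down if necessary, we may assume
$k\leq(n-1)/2$. Put $K=K(W)$. If $n>2k+1$, choose $K'$ with $K\oplus K'$
free, and apply Lemmas~\ref{lm_add} and~\ref{lm_lagr}.

Let $n=2k+1$. There is an orthogonal decomposition $K=K^G\oplus K_0$, where
$K_0$ has no trivial summand. The function $v\mapsto\lambda(v,v)$ is linear
and invariant, so $\lambda$ is alternating on $K_0$.

We first arrange that $\lambda$ has even rank on $K^G$. Take a Morse
function on $\R\P^{2k+2}$ with one critical point of each index. Let $Q$ be
the slab containing the middle critical point, with connected ends $Q_\pm$.
Its attaching sphere is null-homologous in the sublevel set below $Q$, hence
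in $Q_-$, since this sublevel set arises from $Q_-$ by handles of index at
least $k+2$. The resulting cycle represents the generator of
$H_{k+1}(\R\P^{2k+2})$, so it has square $1$. If necessary, replace $M$ by
$M\#Q_-$ and add the orbit of this sphere to $L$. By \eqref{eq_sum} the
classes of the two ends stay the same. The module $K$ gains the orthogonal
summand $(\Lambda,\langle\cdot,\cdot\rangle)$, and the rank on $K^G$ grows
by one.

In a symmetric bilinear $\F_2$-space of dimension at least $2$, the linear
function $\lambda(v,v)$ has a nonzero kernel. Applying this inductively
modulo the radical, we find a Lagrangian $J_1$ in $K^G$. The orthogonal sum
$K_0\oplus K_0$ has the Lagrangian $J_2=\{(v,w)\,|\,v+w\in\rad K_0\}$.
Choose a module $C$ such that $J_1\oplus J_2\oplus C$ is free, and give it
the zero form. Apply Lemma~\ref{lm_add} with $K'=K_0\oplus C$. Then
$J_1\oplus J_2\oplus C$ is a Lagrangian in $K(\wti W)$, and
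Lemma~\ref{lm_lagr} applies.
\end{proof}

\subsection{Forms in dimension three}\label{ssect_three}

We record three facts for $n=3$. First, the chain complex of a closed
connected free $G$-manifold $M$ consists of free modules and has Euler
characteristic zero. Hence $[H_1(M)]=[H_2(M)]=[H_1(M)^*]$, so $H_1(M)$ is
self-dual.

Second, for an elementary cobordism $W$ of index $2$,
\begin{equation}\label{eq_rad}
 \rad K(W)\,\cong\,\ker\big(H_1(N)\to H_1(W)\big)^*.
\end{equation}
Indeed, the kernel of $H_2(W,M)\to H_2(W,\partial W)=H_2(W)^*$ is the image
of $H_2(N)$. So it lies in $K(W)$, and it is the radical. It is dual to the
cokernel of $H_2(W)\to H_2(W,N)$, which gives \eqref{eq_rad}.

The third fact is algebraic.

\begin{lm}\label{lm_forms}
Let $C$ be a self-dual module. Then $C$ carries a nondegenerate invariant
symmetric form, and every such form on $C\oplus C$ has a Lagrangian
isomorphic to $C$.
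\end{lm}

\begin{proof}
We treat separately the isotypic parts belonging to each pair $\{T,T^*\}$ of
simple modules. These parts are mutually orthogonal. If $T\not\cong T^*$,
use the evaluation pairing for the first claim. For the second, take a
submodule $T^m\subset T^{2m}$ together with its annihilator in $(T^*)^{2m}$.

Let $T\cong T^*$. Transposition is an involution of the nonzero $\F_2$-space
of invariant forms on $T$, so it fixes a nonzero form. This form is
nondegenerate, as $T$ is simple. With its help, symmetric invariant forms on
$T^j$ correspond to hermitian forms of dimension $j$ over the finite field
${\rm End}(T)$, with respect to the adjoint involution. For $j\geq2$ there
is an isotropic vector: by surjectivity of the norm if the involution is
nontrivial, and by additivity of the values on the diagonal if it is
trivial. This gives an isotropic simple submodule $T'$, and we continue with
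$T'^\perp/T'$.
\end{proof}


\section{The classification for groups of odd order} \label{sect_class}

We first compare free actions whose first homology agrees up to free
modules.

\begin{prop}\label{prop_main}
Let $|G|$ be odd, and let $M$ and $N$ be closed connected free $G$-manifolds
of dimension $n\geq2$. If $n\geq3$, assume that $[H_1(M)]-[H_1(N)]$ is a
multiple of $[\Lambda]$ in $a(G)$. Then $M\sim N$ through free
$G$-manifolds.
\end{prop}

\begin{proof}
{\bf Step 1:} {\em Choosing a cobordism.}
The reduced mod $2$ homology of $BG$ vanishes. So two free $G$-manifolds are
freely cobordant as soon as their quotients are cobordant \cite[\S17]{CF}.
Using \eqref{eq_sum}, we may therefore assume that $M$ and $N$ are
nonorientable and are the ends of a connected free cobordism $W$. If
$n\geq3$, interior surgeries on orientation preserving circles achieve
$H_1(W)=\F_2$.

Choose an equivariant handle decomposition, ordered by index, without
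handles of index $0$ and $n+1$. The core of each $1$-handle closes up to a
loop in the connected manifold $M$. So the belt spheres of the $1$-handles
are independent in homology, and by Proposition~\ref{prop_free} these
handles do not change the class of $M$. The same applies to the $n$-handles,
seen from $N$. This settles $n=2$.

For $n\geq3$, discard the handles of index $1$ and $n$. This adds free
modules to $H_1$ of the ends and preserves $H_1(W)$. All indices now lie
between $2$ and $n-1$, so all levels are connected. The maps from $H_1(M)$
and $H_1(N)$ to $H_1(W)$ are onto. Their kernels $A$ and $A'$ differ in
$a(G)$ by a multiple of $[\Lambda]$.

\smallskip\noindent{\bf Step 2:} {\em The case $n\geq4$.}
The $2$-handles are attached along a $1$-link $L\subset M$ with span $A$.
The $(n-1)$-handles, seen from $N$, are attached along a $1$-link $L'$ with
span $A'$. Choose $C\subseteq\Lambda^r$ such that $A\oplus C$ is free. Then
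$A'\oplus C$ is free too.

The points of $M$ whose trajectories under a gradient-like vector field do
not reach $N$ form a compact union of submanifolds of codimension at least
$2$. So there is a connected invariant thickened graph
$D=D_G\times[-1,1]\subset M$ which sweeps out a product $D\times[0,1]$ in
$W$. Let $D'$ be obtained from $D$ as in the proof of
Proposition~\ref{prop_real}: take $r$ connected sums with
$S^1\times S^{n-1}$, and do surgery on a link $R$ with span $C$. For a level
$X$ of $W$, let $X^\sharp$ be the result of replacing $D$ by $D'$.

The manifold $(M_L)^\sharp$ arises from $M\#r(S^1\times S^{n-1})$ by surgery
on $L\cup R$. This link has the free span $A\oplus C$, so the module $K$ of
its trace is free. By Lemma~\ref{lm_lagr} and \eqref{eq_sum},
$M\sim(M_L)^\sharp$. In the same way $N\sim(N_{L'})^\sharp$. Finally,
$(M_L)^\sharp$ and $(N_{L'})^\sharp$ are joined by the remaining handles of
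$W$, whose indices lie between $3$ and $n-2$. They are equivalent by
Proposition~\ref{prop_middle}.

\smallskip\noindent{\bf Step 3:} {\em The case $n=3$.}
Here $W$ is elementary of index $2$. Put $K=K(W)$. Then $K\oplus A$ is free.
By subsection~\ref{ssect_three}, the module $A'$ is self-dual and
$\rad K\cong A'$. Hence
\[
 [K/\rad K]\,=\,m[\Lambda]-2[A']
\]
for some integer $m$. An interior connected sum of $W$ with $\C\P^2$ along
an orbit raises $m$ by one, so we may assume that $m$ is even. Then
$K/\rad K\cong C\oplus C$, where $C\oplus A'\cong\Lambda^{m/2}$, and $C$ is
self-dual. Lemma~\ref{lm_forms} gives a Lagrangian isomorphic to $C$ in
$K/\rad K$. Its preimage in $K$ is a Lagrangian isomorphic to $C\oplus A'$,
and Lemma~\ref{lm_lagr} applies.
\end{proof}

\begin{thm}\label{thm_odd}
Let a group $G$ of odd order act smoothly and effectively on closed
connected manifolds $M$ and $N$ of dimension $n\geq2$. The following are
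equivalent:
\begin{enumerate}
\item $M\sim N$;
\item some iterated equivariant blowups of $M$ and of $N$ are equivariantly
diffeomorphic;
\item $n=2$; or $n=3$ and $q(M)=q(N)$; or $n\geq4$ and $p(M)=p(N)$.
\end{enumerate}
In each dimension $n\geq4$, the invariant $p$ takes all values in
$a(G)/\PP$. In dimension $3$, the values of $q$ are exactly the classes of
self-dual modules in $a(G)/\PP_{\rm cyc}$.
\end{thm}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Section~\ref{sect_inv}.

Assume (3). By \cite{FK2}, suitable iterated blowups of $M$ and $N$ have
only $2$-groups as stabilizers. So we may assume that both actions are free.
For $n\geq4$, blowing up $G\times_HZ_H$ from \eqref{eq_Z} adds $\F_2[G/H]$
to $H_1$. For $n=3$ and cyclic $H$, the same is achieved by blowing up the
preimage of a circle in the quotient whose monodromy generates $H$. Thus for
$n\geq3$ we can reach $H_1(M)\cong H_1(N)$ by blowups. By
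Proposition~\ref{prop_main}, $M\sim N$ through free $G$-manifolds.

Two centers in a free $G$-manifold can be made transversal by an isotopy in
the quotient. The fiber product of the two blowups is then a single blowup
of each of them. Hence a blowdown followed by a blowup can be replaced by a
blowup followed by a blowdown. Repeating this exchange gives~(2).

It remains to determine the values. Free actions exist in each dimension
$n\geq2$, as covers of connected sums of copies of $S^1\times S^{n-1}$.
Modulo $[\Lambda]$, every element of $a(G)$ is the class of a module. So
Proposition~\ref{prop_real} settles $n\geq4$.

Let $n=3$. The classes of self-dual modules form a subgroup of
$a(G)/\PP_{\rm cyc}$. By Lemma~\ref{lm_q} and subsection~\ref{ssect_three},
it contains all values of~$q$. Given a self-dual module $A$, write
$\Lambda^r=A\oplus C$. By Lemma~\ref{lm_forms} there is an invariant
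symmetric form $\lambda$ on $\Lambda^r$ with radical $A$. In a free action
$M$, start with the orbits of small unknots $S_1,\dots,S_r$. Equivariantly
clasping $S_i$ with $gS_j\neq S_i$ changes the linking numbers in the orbit
of this pair by one, since no element of $G$ exchanges the two circles. The
framings control the diagonal. So we obtain a link of null-homotopic circles
whose trace has the form $\lambda$. By \eqref{eq_rad}, surgery on it adds
$A^*\cong A$ to $H_1(M)$.
\end{proof}

\begin{crl}
Let $|G|$ be odd and $n\geq4$.
\begin{enumerate}
\item Stably equivalent actions of dimension $n$ are equivalent.
\item All actions on simply connected $n$-manifolds are equivalent.
\item Let $G=\Z_p$ for an odd prime $p$, and let $e$ be the order of $2$
modulo $p$. Then the classes of $n$-dimensional actions correspond to the
elements of $\Z^{(p-1)/e-1}$. All of these actions are equivalent to a
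rotation of $S^n$ if and only if $2$ is a primitive root modulo $p$.
\end{enumerate}
\end{crl}

\begin{proof}
Parts (1) and (2) follow directly from the theorem. In (3) there are
$(p-1)/e$ nontrivial simple modules, and $\PP$ is generated by the trivial
module and by the sum of all simple modules.
\end{proof}

\begin{rem}\rm
Part (1) fails in dimension $3$. For $G=\Z_3^2$ the simple modules are
$\F_2,T_1,\dots,T_4$, all self-dual, and $\PP_{\rm cyc}$ is generated by the
modules $\F_2\oplus T_i$ and by $\Lambda$. Hence
$a(G)/\PP_{\rm cyc}\cong\Z_3$, while $a(G)/\PP=0$. So there are exactly
three classes of $3$-dimensional actions, and they merge after
multiplication by~$S^1$.

Part (2) fails for groups of even order, even among free actions. For a free
involution, the largest nonzero power of the class of the double cover in
the cohomology of the quotient is an invariant of equivalence. For $n\geq4$
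it distinguishes the antipodal map of $S^n$ from the antipodal map on the
first factor of $S^2\times S^{n-2}$.
\end{rem}

\end{document}
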